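\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\gcc}{\,{\rm g\,cm^{-3}}}
\newcommand{\kms}{\,{\rm km\,s^{-1}}}

\begin{document}

\title{Solar System constraints on non-minimally coupled gravity at the curvatures of the radiation era}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Earth and the interplanetary gas constrain a universal non-minimal coupling $f_2(R)$ between matter and curvature in the early Universe. The argument requires no functional form for $f_2$, and does not assume that the local Ricci scalar follows the density. For stable models which pass a weak form of the post-Newtonian tests, we find that $\ln f_2$ varies by less than $5\times10^{-8}$ over the curvatures reached at redshifts $10^6<z<10^9$. A power law $f_2\propto R^n$ in this range must then have $|n|<3\times10^{-9}$, six orders of magnitude below the limit set by the baryon-to-photon ratio. A coarser estimate based on the Galactic halo limits the variation to about $10^{-5}$ down to photon decoupling. If the power law also holds at laboratory curvatures, acoustic gas thermometry gives $|n|<3\times10^{-18}$.
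\end{abstract}
\maketitle

\section{Introduction}

Cosmic acceleration and the dynamics of galaxies have motivated many alternatives to General Relativity (GR). In theories with a non-minimal coupling (NMC) between matter and geometry, the matter Lagrangian is multiplied by a function $f_2(R)$ of the Ricci scalar. Massive particles then feel an extra force wherever $f_2$ has a gradient \cite{BBHL}. Since $f_2$ is a free function, it has to be tested separately in each range of curvature.

Avelino and Azevedo \cite{AA} used the spectrum of the Cosmic Microwave Background (CMB) to limit the variation of $f_2$ at $z<10^3$ to a few parts in $10^5$. For $f_2\propto R^n$ this means $|n|\lesssim{\rm few}\times10^{-6}$. In Ref.~\cite{source} the same authors found that the baryon-to-photon ratio evolves as $\eta\propto f_2^{3/4}$ while photons are in thermal equilibrium. Comparing Big-Bang Nucleosynthesis (BBN) with the CMB, they obtained
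\begin{equation}
\label{eq:old}
-0.002<n<0.003\,,\qquad 10^3<z<10^9\,.
\end{equation}
A later distance-duality test gave $n=0.013\pm0.035$ at low redshift \cite{DDR,thesis}. To our knowledge, Eq.~\eqref{eq:old} remains the best published limit on the effective index before decoupling. It allows $f_2$ to change by about $10\%$.

The extra force has also been constrained with the Sun \cite{BP,Cassini}, the oceans \cite{ocean}, lunar laser ranging \cite{LLR} and nuclei \cite{FC}. A related test of $f(R,T)$ gravity used the atmosphere \cite{OC}. The NMC limits are often very strong, but they refer to particular couplings, such as $f_2=1+q_1R+q_2R^\alpha$. There are two obstacles to applying them to a general $f_2$. As in chameleon theories \cite{KW,HS}, the local curvature may differ greatly from its GR value $8\pi G\rho$, so one does not know which part of $f_2$ is being tested. Moreover, the extra force is accompanied by a scalar fifth force, which might cancel it.

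In the present work we remove both obstacles. Section \ref{sec:model} gives the equations for a static system. In Section \ref{sec:var} we show that a dense body in a dilute medium realizes every curvature in a calculable interval, and we bound the variation of $f_2$ on that interval. In Section \ref{sec:BBN} we apply the result to the curvatures between BBN and decoupling, and derive a laboratory limit for the pure power law. We conclude in Section \ref{sec:conc}.

We set $c=1$ and use the signature $(-,+,+,+)$. The oscillation of a function on a set is its supremum minus its infimum.

\section{Non-minimally coupled gravity}
\label{sec:model}

We study the same class of models as Ref.~\cite{source},
\begin{equation}
S=\int d^4x\sqrt{-g}\,\left[\kappa R+f_2(R)\mathcal L_m\right]\,,
\end{equation}
with $\kappa=(16\pi G)^{-1}$ and the on-shell fluid Lagrangian $\mathcal L_m=T=3p-\rho$. The choice $\mathcal L_m=-\rho$ is equivalent for the non-relativistic matter used below. A cosmological constant would have a negligible effect and is omitted. The field equations are
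\begin{align}
FR_{\mu\nu}&=\tfrac12f_2T_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F+\tfrac12\kappa Rg_{\mu\nu}\,,\label{eq:field}\\
\nabla^\mu T_{\mu\nu}&=(g_{\mu\nu}\mathcal L_m-T_{\mu\nu})\nabla^\mu\ln f_2\,,\label{eq:noncons}
\end{align}
where $F=\kappa+f_2'\mathcal L_m$ and a prime denotes $d/dR$. Let us define
\begin{align}
\psi&=\ln f_2\,,& n(R)&=R\psi'\,,\nonumber\\
\phi&=1-F/\kappa\,,& \sigma&=8\pi Gf_2(\rho-3p)\,.
\end{align}
The local index $n(R)$ is constant only for a power law. The definition of $F$ and the trace of Eq.~\eqref{eq:field} become
\begin{align}
\phi&=2\sigma\psi'=2n\sigma/R\,,\label{eq:phi}\\
3\Box\phi&=(1-2n)\sigma-R\,.\label{eq:trace}
\end{align}
In GR, $\phi=0$ and $R=\sigma$.

Consider a static spacetime with $g_{00}=-e^{2\Phi}$ and fluid four-velocity $u^\mu$. Then $R_{\mu\nu}u^\mu u^\nu=\Box\Phi$ and $u^\mu u^\nu\nabla_\mu\nabla_\nu F=-\nabla\Phi\cdot\nabla F$. Contracting Eq.~\eqref{eq:field} with $u^\mu u^\nu$ and eliminating $R$ with Eq.~\eqref{eq:trace}, one finds
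\begin{equation}
\label{eq:poisson}
\nabla_\mu\!\left[(1-\phi)\nabla^\mu\Phi_N\right]=4\pi Gf_2\left[\rho+3p+2n(\rho-3p)\right]\,,
\end{equation}
where $\Phi_N=\Phi+\frac12\ln(1-\phi)$. Equations \eqref{eq:phi}--\eqref{eq:poisson} are exact.

From now on we make the following assumptions.
\begin{enumerate}
\item As in Refs.~\cite{source,Cassini,ocean}, the theory applies to the fluid description of matter. The curvature is positive and continuous, with material interfaces treated as thin layers, and $f_2$ is continuously differentiable.
\item The matter is non-relativistic. The fields are static and weak, with $|\phi|\ll1$.
\item At the curvatures which occur, $f_2\simeq1$ and $|n(R)|\le n_*=0.1$.
\end{enumerate}
The last assumption corresponds to the condition $|n|\ll1$ of Ref.~\cite{source}. We may now replace $\Box$ by the flat Laplacian and $\ln(1-\phi)$ by $-\phi$, which changes each term only by a small relative amount. Equation \eqref{eq:poisson} shows that $\Phi_N$ is the Newtonian potential, up to the factor $1+2n$ in its source.

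By Eq.~\eqref{eq:noncons}, matter moves in the potential $V=\Phi+\psi$. Hydrostatic equilibrium reads $dp/\rho=-dV$, and a free atom conserves $v^2/2+V$. The non-Newtonian part of $V$ is
\begin{equation}
\label{eq:U}
U\equiv V-\Phi_N=\psi(R)+\tfrac12\phi\,.
\end{equation}
Its two terms generate the extra force and the fifth force. Observations of matter constrain only their sum.

Finally, the absence of the Dolgov--Kawasaki instability requires $f_2''\mathcal L_m\ge0$ \cite{Faraoni,BS}, so that $f_2$ is concave. We call a model stable if $f_2$ is positive and concave from the lowest curvature considered upwards. Such a function is non-decreasing, since a negative slope would eventually drive it through zero.

\section{Variation of the coupling}
\label{sec:var}

Let $\mathcal E$ be a ball which encloses a dense body. Let $\mathcal D$ be a connected set of dilute gas, with $\sigma\le\sigma_D$, which contains the boundary $\partial\mathcal E$ and a closed ball $\mathcal B$ of radius $L$. In $\mathcal B$ we take $\sigma\le\sigma_B$. Let $\mathcal C\subset\mathcal E\cup\mathcal D$ be a connected set, filled with matter, which contains $\mathcal D$ and a sphere of radius $r$ around the body together with its interior. The observational input will be a bound
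\begin{equation}
\label{eq:band}
a\le U\le b\ \ \text{on }\mathcal C\,,\qquad \epsilon\equiv b-a\,.
\end{equation}

We first show that the curvature must be large somewhere in the body. Define $M$ and $q$ through the fluxes across the sphere of radius $r$,
\begin{equation}
\oint\nabla\Phi_N\cdot d\mathbf A=4\pi GM\,,\quad
\tfrac12\oint\nabla\phi\cdot d\mathbf A=4\pi GMq\,.
\end{equation}
Thus $q$ is the ratio of the fifth force to the Newtonian force, and the post-Newtonian parameter is $\gamma=(1-q)/(1+q)$. Equation \eqref{eq:poisson} gives $\int(1+2n)\sigma\,d^3x=8\pi GM$. Integrating Eq.~\eqref{eq:trace} then yields
\begin{align}
\int R\,d^3x&=\int(1-2n)\sigma\,d^3x-24\pi GMq\nonumber\\
&\ge8\pi GM\left(\frac{1-2n_*}{1+2n_*}-3q\right)\,.
\end{align}
The maximum of $R$ is at least its mean. Hence $R\ge R_+$ at some point of $\mathcal C$ whenever
\begin{equation}
\label{eq:Rplus}
R_+\le\frac{6GM}{r^3}\left(\frac{1-2n_*}{1+2n_*}-3q\right)\,.
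\end{equation}

Next, we show that the curvature must be small somewhere in the gas. Choose $R_-<R_+$ such that
\begin{equation}
\label{eq:Rminus}
A\equiv R_--(1+2n_*)\sigma_B\ge\frac{\sqrt{72n_*\sigma_B}}{L}\,,
\end{equation}
and suppose that $R>R_-$ throughout $\mathcal B$. Equations \eqref{eq:phi} and \eqref{eq:trace} give $|\phi|<2n_*\sigma_B/R_-$ and $3\nabla^2\phi<-A$ there. If $s$ is the distance to the centre of $\mathcal B$, the function $\phi+As^2/18$ is therefore superharmonic. Its central value is at least its minimum on the boundary, so
\begin{equation}
\frac{AL^2}{18}<\frac{4n_*\sigma_B}{R_-}\,.
\end{equation}
This contradicts Eq.~\eqref{eq:Rminus}, because $AR_-\ge A^2\ge72n_*\sigma_B/L^2$. Hence $R\le R_-$ at some point of $\mathcal B$.

Since $\mathcal C$ is connected, the values of $R$ on it form an interval $J$, and we have shown that $J\supset[R_-,R_+]$. Every curvature in this range therefore occurs at a place where Eq.~\eqref{eq:band} holds. We do not need to know where.

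We now turn to the possible cancellation in Eq.~\eqref{eq:U}. The key fact is that, by Eq.~\eqref{eq:phi}, $\phi$ has the sign of $\psi'$. Take any $R\in J$ and a point of $\mathcal C$ with that curvature. If $\psi(R)>b$, then $\phi=2(U-\psi)<0$ at that point, and so $\psi'(R)<0$. Likewise, $\psi(R)<a$ implies $\psi'(R)>0$. As $R$ grows, $\psi$ can thus approach the band $[a,b]$ but cannot move away from it. For $R_0\le R$ in $J$,
\begin{equation}
\label{eq:trap}
\min\{\psi(R_0),a\}\le\psi(R)\le\max\{\psi(R_0),b\}\,.
\end{equation}
Indeed, if the upper inequality failed, $\psi$ would have to increase somewhere while above $b$. The lower inequality follows in the same way.

Fix $R_-\le R_1<R_2\le R_+$. The set $\mathcal D$ is connected and contains a point with $R\le R_-$, which leaves two cases.

In the first case, $R=R_-$ at some point of $\mathcal D$. At that point Eq.~\eqref{eq:phi} gives
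\begin{equation}
\label{eq:delta}
\tfrac12|\phi|\le\delta\equiv n_*\sigma_D/R_-\,,
\end{equation}
so $\psi(R_-)$ lies within $\delta$ of the band. Equation \eqref{eq:trap}, with $R_0=R_-$, confines $\psi$ on $[R_-,R_+]$ to an interval of length at most $\epsilon+\delta$. Thus $|\psi(R_2)-\psi(R_1)|\le\epsilon+\delta$.

In the second case, $R<R_-$ throughout $\mathcal D$. The curvatures $R_1$ and $R_2$ then occur at points $\mathbf x_1,\mathbf x_2\in\mathcal C\cap\mathcal E$. Introduce the depth of the Newtonian potential of the matter in $\mathcal E$,
\begin{equation}
P(\mathbf x)=\frac1{8\pi}\int_{\mathcal E}\frac{\sigma(\mathbf y)\,d^3y}{|\mathbf x-\mathbf y|}\,,\qquad P_*=\sup_{\mathcal C\cap\mathcal E}P\,.
\end{equation}
We have $\nabla^2P=-\sigma/2$ in $\mathcal E$, while Eq.~\eqref{eq:trace} and $R>0$ give $3\nabla^2\phi\le(1+2n_*)\sigma$. Hence $\phi+\frac23(1+2n_*)P$ is superharmonic in $\mathcal E$. Let $\mathbf x_0$ minimize $\phi$ on $\partial\mathcal E$. Since $P\ge0$, the minimum principle gives
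\begin{equation}
\phi(\mathbf x_0)-\phi(\mathbf x_2)\le\tfrac23(1+2n_*)P_*\,.
\end{equation}
Writing $R_0=R(\mathbf x_0)<R_-$ and using Eq.~\eqref{eq:U}, we obtain
\begin{equation}
\label{eq:step}
\psi(R_2)-\psi(R_0)\le\epsilon+\tfrac13(1+2n_*)P_*\,.
\end{equation}
Suppose now that $\psi(R_2)>\psi(R_1)$. Then $\psi(R_2)\le b$ by Eq.~\eqref{eq:trap}. If $\psi(R_1)\ge a$, the increase is at most $\epsilon$. If $\psi(R_1)<a$, Eq.~\eqref{eq:trap} forces $\psi(R_1)\ge\psi(R_0)$, and the increase is bounded by Eq.~\eqref{eq:step}. A decrease is bounded directly by evaluating Eq.~\eqref{eq:U} at $\mathbf x_1$ and $\mathbf x_2$. This gives $\psi(R_1)-\psi(R_2)\le\epsilon+W$, where $W$ is the oscillation of $\phi/2=\Phi-\Phi_N$ on $\mathcal C\cap\mathcal E$.

Combining the two cases, we conclude that for all $R_-\le R_1<R_2\le R_+$
\begin{align}
\ln\frac{f_2(R_2)}{f_2(R_1)}&\le\epsilon+\max\left\{\delta,\tfrac13(1+2n_*)P_*\right\}\,,\label{eq:main}\\
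\ln\frac{f_2(R_1)}{f_2(R_2)}&\le\epsilon+\max\left\{\delta,W\right\}\,.\label{eq:main2}
\end{align}
These inequalities hold for any $f_2$ allowed by the assumptions of Section \ref{sec:model}, whatever the range of the scalar force. In a stable model $f_2$ is non-decreasing, so Eq.~\eqref{eq:main} alone bounds its whole variation.

\section{Big-bang nucleosynthesis and local constraints}
\label{sec:BBN}

To convert curvature into redshift we follow Ref.~\cite{source} and take the background to be close to that of GR. With $\Omega_{m,0}h^2=0.143$ \cite{Planck},
\begin{equation}
\label{eq:Rz}
\frac{R(z)}{8\pi G}\simeq2.7\times10^{-30}(1+z)^3\gcc\,.
\end{equation}
The redshift $z=10^9$ thus corresponds to about twice the density of air. Equation \eqref{eq:Rz} is not used in deriving the limits on $f_2$ as a function of $R$.

Let the dense body be the Earth, and let $\mathcal E$ have a radius of 20 Earth radii. Gravity Probe B measured the geodetic precession, which is proportional to $1+2\gamma$, to $0.3\%$ at $r\simeq7030$ km \cite{GPB}. We require only $q\le0.06$, that is, $\gamma\gtrsim0.89$. The mean density within this orbit is $4.1\gcc$, so Eq.~\eqref{eq:Rplus} is satisfied, with a factor of about two to spare, by
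\begin{equation}
R_+=8\pi G\times1\gcc\,.
\end{equation}
This is well above $R(z=10^9)$. Equation \eqref{eq:Rz} omits electron-positron pairs, which add $\rho-3p\simeq2m_e^3\Theta K_1(m_e/\Theta)/\pi^2$ at a temperature $\Theta\ll m_e$. With them included, the cosmic curvature is below $R_+$ for $\Theta\lesssim85$ keV. The period after nucleosynthesis is therefore covered in either case.

For $\mathcal B$ we take a ball with $L=10$ AU, centred 20 AU from the Sun and away from the ecliptic. The solar wind, the interstellar atoms and the dark matter there total less than $10^{-23}\gcc$. Since $(8\pi GL^2)^{-1}=0.024\gcc$, Eq.~\eqref{eq:Rminus} requires $R_-/8\pi G\ge1.4\times10^{-12}\gcc$. We may therefore choose
\begin{equation}
R_-=R(z=10^6)=8\pi G\times2.7\times10^{-12}\gcc\,.
\end{equation}
The set $\mathcal D$ consists of $\mathcal B$, $\partial\mathcal E$ and a path joining them, and $\mathcal C=\mathcal E\cup\mathcal D$. The density on $\mathcal D$ is below $10^{-21}\gcc$, which gives $\delta<4\times10^{-11}$. The potential at the centre of the Earth has a depth of $1.2\times10^{-9}$, and we take $P_*\le2\times10^{-9}$.

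It remains to bound $\epsilon$. We add the oscillations of $V$ and $\Phi_N$ in each region, so no agreement between them is assumed. Since $U$ is a scalar, each region can be treated in its own rest frame.

In the Earth, the oscillation of $V$ is at most $\int|dp|/\rho$. Rock and iron at terrestrial densities have $dp/d\rho\lesssim(11\kms)^2$, and the density ranges from 1 to $13\gcc$ \cite{PREM}. This contributes $3.5\times10^{-9}$. The atmosphere has $p/\rho\lesssim(1\kms)^2$ over some 30 pressure scale heights, and adds $0.4\times10^{-9}$. Above it, the hydrogen geocorona fills $\mathcal E$ \cite{geocorona}. Allowing its atoms speeds of up to $15\kms$ adds $1.3\times10^{-9}$, and $\Phi_N$ adds $2\times10^{-9}$. We round the sum up to $10^{-8}$. The margin is more than 2 eV per nucleon, which exceeds the chemical energies involved at the material interfaces.

Interstellar atoms cross $\mathcal D$. They enter the heliosphere at about $26\kms$ and reach about $50\kms$ at 1 AU \cite{Frisch,McComas}. We treat this flow as smooth, so that the observed speeds are representative of all of $\mathcal D$, and allow speeds of up to $60\kms$. The oscillation of $V$ is then at most $2\times10^{-8}$, and the Sun's potential adds $10^{-8}$. Altogether $\epsilon\le4\times10^{-8}$.

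Equation \eqref{eq:main} now gives, for every stable model,
\begin{equation}
\label{eq:result}
|\Delta\ln f_2|<5\times10^{-8}\,,\qquad10^6\le z\le10^9\,.
\end{equation}
The limit holds between any two redshifts in this range, and so it also applies to transient changes. For an unstable model, the limit on an increase of $f_2$ with $R$ is unchanged. By Eq.~\eqref{eq:main2}, the limit on a decrease also holds if $W\le2\times10^{-9}$. This only asks that the Earth's metric potential not differ from the Newtonian one by more than about its full depth.

The interval in Eq.~\eqref{eq:result} is the relevant one for $\eta$. The relation $\eta\propto f_2^{3/4}$ requires efficient photon production, which ends at $z\simeq2\times10^6$ \cite{HuSilk}. Adopting that relation, the change in $\eta$ caused by the NMC over this era is
\begin{equation}
|\Delta\eta|/\eta<4\times10^{-8}\,.
\end{equation}
If $f_2\propto R^n$ in this range, then $|\Delta\ln f_2|=3|n|\ln10^3$, and
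\begin{equation}
\label{eq:n}
|n|<3\times10^{-9}\,.
\end{equation}
The bound on negative $n$ uses the condition on $W$. Equation \eqref{eq:n} improves on Eq.~\eqref{eq:old} by six orders of magnitude, and it requires the power law only on part of the range used there. These limits follow from generous bounds on speeds and densities, and are not statistical confidence intervals.

The same inequalities can be extended to decoupling by using a larger system. Let $\mathcal E$ have a radius of 50 kpc around the Galactic centre, let $\mathcal B$ be a ball with $L=20$ kpc touching it from outside, and set $\mathcal D=\partial\mathcal E\cup\mathcal B$. The density on $\mathcal D$ is below $5\times10^{-26}\gcc$ \cite{BHG}. Equation \eqref{eq:Rminus} then requires $R_-/8\pi G\ge2.3\times10^{-22}\gcc$, so we can take $R_-=R(z=10^3)$, with $\delta\simeq2\times10^{-6}$. We join the previous set $\mathcal C$ to $\mathcal D$ by a path through the Galactic gas. Bulk speeds below $600\kms$, the enthalpy of the hot gas \cite{Putman} and $\Phi_N$ each contribute at most about $2\times10^{-6}$ to $\epsilon$. With $P_*\lesssim2\times10^{-6}$, stable models satisfy
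\begin{equation}
\label{eq:halo}
|\Delta\ln f_2|\lesssim10^{-5}\,,\qquad10^3\le z\le10^9\,.
\end{equation}
This is four orders of magnitude below the variation allowed by Eq.~\eqref{eq:old}. It should be read as an estimate, since the Galactic gas is only roughly static and smooth.

A much stronger limit is available if $f_2\propto R^n$ also holds at laboratory curvatures. Here we borrow an idea of Lindblom and Hiscock \cite{LH}, who tested non-conservative theories of gravity with the speed of sound in gases. Consider a sound wave of wavenumber $k$, with $x=\delta\rho/\rho$ and $y=\delta R/R$. Then $\delta\sigma/\sigma=x+ny$, and Eq.~\eqref{eq:phi} gives $\delta\phi/\phi=x-(1-n)y$. Linearizing Eq.~\eqref{eq:trace} for a slow wave, we find
\begin{equation}
\label{eq:yx}
\frac yx=\frac{3k^2\phi+(1-2n)\sigma}{3(1-n)k^2\phi+R-n(1-2n)\sigma}\,.
\end{equation}
Equations \eqref{eq:phi} and \eqref{eq:trace} have the solution $R=(1-2n)\sigma$, $\phi=2n/(1-2n)$ for any density profile. On this background, $y=x/(1-n)$ and $\delta\phi=0$ for all $k$.

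The result is insensitive to the choice of background. The terms without $k$ in Eq.~\eqref{eq:yx} have relative size $R\max\{R,\sigma\}/(6|n|k^2\sigma)$. For $|n|\ge10^{-18}$, $k\gtrsim0.5\,{\rm cm^{-1}}$ and $\rho\le0.02\gcc$, this is below $1\%$ for any $R<10^4\sigma$. The perturbation $\delta\phi=[Ry-(1-2n)\delta\sigma]/(3k^2)$ is then also negligible compared with $ny$. Thus $\delta U=nx/(1-n)$, and the Euler equation gives the sound speed of a dilute monatomic gas of atomic mass $m$ as
\begin{equation}
c_s^2=\frac{5k_B\Theta}{3m}+\frac n{1-n}\,.
\end{equation}

Acoustic thermometry determines the Boltzmann constant $k_B$ from $c_s^2$, extrapolated to zero pressure at $\Theta=273.16$ K. The NMC term survives this extrapolation and shifts the inferred value by a fraction $n/c_s^2$. This is $9.5\times10^{11}n$ in argon and $9.5\times10^{10}n$ in helium. The measured values, in units of $10^{-23}\,{\rm J\,K^{-1}}$, are $1.38064860(97)$ in argon \cite{dePodesta} and $1.38064878(83)$ in helium \cite{Pitre}. Treating the errors as independent, their fractional difference is $(-0.13\pm0.92)\times10^{-6}$. Equating it to $8.5\times10^{11}n$ gives $n=(-0.2\pm1.1)\times10^{-18}$, and hence
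\begin{equation}
\label{eq:lab}
|n|<3\times10^{-18}
\end{equation}
at $95\%$ confidence. This is twelve orders of magnitude below the CMB spectral limit on a single power law \cite{AA}.

\section{Conclusions}
\label{sec:conc}

We have shown that the curvatures of the radiation era after BBN also occur between the interior of the Earth and the outer Solar System, even when the local Ricci scalar does not follow the density. We have also shown that, in a stable model, the fifth force cannot conceal a variation of the coupling over this range. Together these results limit the variation of $\ln f_2$ to $5\times10^{-8}$ for $10^6<z<10^9$, and the effective power-law index to $|n|<3\times10^{-9}$. The resulting change in the baryon-to-photon ratio is far too small to be observed.

Our limits use only non-relativistic matter, so they remain valid if photons are minimally coupled. They do require the theory to hold for fluids on the scale of the systems considered, and they do not cover the choice $\mathcal L_m=p$, for which there is no extra force. For particular families of couplings, the dedicated tests of Refs.~\cite{Cassini,ocean,LLR,FC} can be stronger. Couplings which vary only at curvatures below that of decoupling are not constrained here, and for them the CMB spectrum remains a complementary probe.

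\end{document}
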